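\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
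\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the eigenvalue estimates\\ for random Poincar\'e maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider a differential equation with $N$ stable periodic orbits, perturbed
by weak white noise, and the Markov chain of its returns to a surface of
section. A theorem of Baudel and Berglund states that, under a metastable
hierarchy assumption, this chain has $N$ real eigenvalues exponentially close to
$1$, given by committor functions, and a logarithmic gap below them. We give a
short, self-contained proof. On each timescale, a power of the kernel is close
to a projection, which counts the eigenvalues and shows that they are real.
Dynkin's formula, integrated against a quasistationary distribution, then gives
their values. The theorem is not correct exactly as printed: its error terms and
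the exponents defining its hierarchy have to be amended. We prove the amended
statement, and show by counterexamples that these amendments are necessary.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/}
60J60, 60J35 (primary), 34F05, 60F10 (secondary).}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Periodic orbits of a differential equation are conveniently studied through the
first-return map to a transversal section. In the presence of noise, this map
becomes a Markov chain with continuous state space, known as a \emph{random
Poincar\'e map}~\cite{WK,HM}. If there are $N\ge2$ stable orbits and the noise
intensity $\sigma$ is small, the chain is metastable: it moves from one orbit to
another only after exponentially long times.

Such behaviour is reflected in the spectrum. Freidlin and Wentzell~\cite{FW}
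determined the exponential order of the small eigenvalues of a diffusion. For
reversible chains, Bovier, Eckhoff, Gayrard and Klein~\cite{BEGK} expressed them
sharply through escape probabilities. Random Poincar\'e maps are not reversible,
and a result of the same kind for them is the main theorem of Baudel and
Berglund~\cite[Theorem~3.2]{BB}. Berglund~\cite{B} later obtained a spectral gap
and a reduction to a finite chain without any hierarchy assumption, referring
to~\cite{BB} for the reality and the sharp asymptotics of the eigenvalues. We
know of no other proof of that theorem.

The proof in~\cite{BB} uses Laplace transforms of return times to obtain an
eigenvalue problem that depends nonlinearly on the eigenvalue. This problem is
compared with the trace of the chain near the orbits, and then with a matrix,
using a coupling and Birkhoff's theory of uniformly positive kernels. The matrix
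is block-triangularised, its resolvent is estimated on small contours, and the
errors are optimised over a number of iterates.

Our aim is to give a proof that needs none of these steps. It rests on two
observations. First, for each $m\le N$, some power of the kernel lies within
distance $1/10$ of a projection of rank $m$. The number of leading eigenvalues
thus changes by one from each timescale to the next, which forces them to be
simple and real. Second, once an eigenvalue is known to exist, its value can be
read off Dynkin's formula, which is linear in the eigenvalue. The required
estimates on sample paths are also proved here, and no result of~\cite{BB}
or~\cite{B} is used. Beyond textbook material, we quote only the finite-time
large-deviation principle, the parabolic Harnack inequality and the
centre-stable manifold theorem.

The statement we prove, Theorem~\ref{thm:main}, contains each assertion
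of~\cite[Theorem~3.2]{BB}, but not verbatim, because the printed version is
false. Its error terms are too small, and its hierarchy is defined with
exponents that need not govern the transitions. Section~\ref{ssec:comparison}
lists all differences, including two points where we make the hypotheses more
precise.

Several ingredients have a history. Trace processes were brought into
metastability by Beltr\'an and Landim~\cite{BL}, and the use of their
quasistationary distributions is due to~\cite{BB}. The link between
metastability and approximate projections goes back to~\cite{Da,GS}; see
also~\cite{Ma}. The successive elimination of wells, and the splitting of return
times in Lemma~\ref{lem:stay}, are standard for finite chains~\cite{Sc,BLR}.
Proposition~\ref{prop:stable} follows the drift-and-minorisation
scheme of~\cite{MT}, and elliptic Harnack inequalities were applied to random
Poincar\'e maps in~\cite{BG}. Logarithmic escape times from unstable points were
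found by Kifer~\cite{Ki}. The Lyapunov function in Lemma~\ref{lem:unstable} is
adapted from the theory of stochastic approximation~\cite{Pe,Ben}.

Section~\ref{sec:setup} describes the setting, and Section~\ref{sec:results}
states the result. Section~\ref{sec:outline} reduces it to a proposition on
general Markov chains, which is proved in Section~\ref{sec:spectral}.
Section~\ref{sec:paths} contains the sample path estimates, and
Section~\ref{sec:last} completes the proof. The counterexamples are in
Appendix~\ref{app:examples}.

\medskip\noindent
\textit{Notations:} Kernels act on bounded measurable functions, with the
supremum norm $\|\cdot\|$. Positive constants $c,C$ may change from line to line
but do not depend on $\sigma$, which is always taken small enough.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Set-up}
\label{sec:setup}

\subsection{Deterministic system}

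Let $f$ be a $C^2$ vector field on a connected open set
$\cD_0\subset\R^{d+1}$, with flow $\varphi_t$. Let $\cD$ be a bounded,
connected, positively invariant open set with $\overline\cD\subset\cD_0$.

\begin{assumption}[Limit sets]
\label{ass:limit}
The set $\cD$ contains finitely many \emph{limit orbits}. Of these,
$\Gamma_1,\dots,\Gamma_N$, with $N\ge2$, are linearly asymptotically stable
periodic orbits. The others are linearly unstable equilibria or periodic orbits,
not necessarily hyperbolic. Any other orbit that lies in $\overline\cD$ for all
$t\in\R$ converges to one of the $\Gamma_i$ as $t\to+\infty$.
\end{assumption}

An $\omega$-limit set is closed and consists of complete orbits, so each one in
$\overline\cD$ contains a limit orbit. In particular, every orbit starting in
$\overline\cD$ enters $\cD$, and $\varphi_t(\overline\cD)\subset\cD$ for large
$t$.

We fix two smooth hypersurfaces $\Sigma,\Sigma'\subset\cD$, closed in $\cD$,
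transversal to $f$ and at positive distance from each other. Each $\Gamma_i$
crosses $\Sigma'$, and meets $\Sigma$ in a single point $x_i^\star$. The return
map to $\Sigma$ is denoted by $\Pi$.

\subsection{Stochastic system}

We consider the It\^o equation
\begin{equation}
 \dd Z_t=f(Z_t)\,\dd t+\sigma g(Z_t)\,\dd W_t\;,
\end{equation}
where $g$ is $C^1$ and $D=gg^{\top}$ is uniformly positive definite on $\cD$.
Its generator is
$\cL=\langle f,\nabla\rangle+\frac12\sigma^2\tr(D\nabla^2)$. Let $\cG$ be a
connected open set with $\cD\subset\cG\subset\cD_0$ on which $D$ is positive
definite. The action of a path $\gamma$ in $\cG$ is
\[
 I(\gamma)=\frac12\int\bigl\langle\dot\gamma_t-f(\gamma_t),
 D(\gamma_t)^{-1}(\dot\gamma_t-f(\gamma_t))\bigr\rangle\,\dd t\;,
\]
and the quasipotential $V(x,y)$ is its infimum over paths from $x$ to $y$, of
any duration. We set $\bar V=\max_{i\ne j}V(x_i^\star,x_j^\star)$.

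\begin{assumption}[Confinement]
\label{ass:confinement}
One of the following holds.
\begin{enumerate}
\item[A.] There are a $C^2$ function $F:\cD_0\to\R_+$ with compact sublevel sets
and a $c>0$ such that $\cL F\le-c$ outside $\cD$ for all small $\sigma$.
Moreover,
\begin{equation}
\label{eq:compact}
 \{z\in\cG: V(x_i^\star,z)\le b\}\ \text{is compact for all $i$ and all
 $b<\bar V$}\;.
\end{equation}
\item[B.] We have $\cG=\cD$, and the cost of reaching $\partial\cD$ from any
$x_i^\star$ exceeds $\bar V$.
\end{enumerate}
\end{assumption}

In variant B, \eqref{eq:compact} is automatic. In variant A we have
$\langle f,\nabla F\rangle\le-c$ outside $\cD$, so the flow carries any compact
subset of $\cD_0$ into $\cD$ in bounded time.

To define the hierarchy, we eliminate the orbits one at a time. Let
$V_N(i,j)=V(x_i^\star,x_j^\star)$, which is positive for $i\ne j$, and let
$H_N=0$. For $m=N-1,\dots,1$ and distinct $i,j\le m$, set
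\begin{equation}
\label{eq:recursion}
\begin{split}
 H_m&=\min_{l\le m}V_{m+1}(m+1,l)\;,\\
 V_m(i,j)&=\min\bigl\{V_{m+1}(i,j),\;
 V_{m+1}(i,m+1)+V_{m+1}(m+1,j)-H_m\bigr\}\;.
\end{split}
\end{equation}
The term $-H_m$ appears because a path that has reached $\Gamma_{m+1}$ can wait
there, and makes about $\e^{H_m/\sigma^2}$ attempts to leave.

\begin{assumption}[Metastable hierarchy]
\label{ass:hierarchy}
The $\Gamma_i$ are labelled in such a way that, for some $\theta>0$,
\begin{equation}
\label{eq:hierarchy}
 V_{m+1}(i,j)\ge H_m+\theta
 \qquad\text{whenever $i\le m<N$, $j\le m+1$ and $j\ne i$\;.}
\end{equation}
\end{assumption}

By~\eqref{eq:recursion}, this gives $V_m(i,j)\ge H_m+\theta$, and hence
$H_{m-1}\ge H_m+\theta$ for $1<m<N$.

\subsection{Random Poincar\'e map}

Call a point of a sample path \emph{recorded} if it is the first point on
$\Sigma$ after a visit to $\Sigma'$. Given $X_0=Z_0\in\Sigma$, the successive
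recorded points $X_1,X_2,\dots$ form a Markov chain, whose kernel we denote by
$K$. In variant A, the function $F$ prevents explosion and brings the path back
to $\overline\cD$ at arbitrarily large times. By
Proposition~\ref{prop:return} below, infinitely many points are then recorded.

In variant B, the chain is sent to a cemetery state $\partial$ when $Z$ leaves
$\cD$. Let $\beta$ be the principal eigenvalue of the killed kernel, and $h>0$
its eigenfunction. The chain conditioned on survival has the kernel
\begin{equation}
\label{eq:doob}
 \bar K(x,\dd y)=\frac{h(y)}{\beta h(x)}K(x,\dd y)\;.
\end{equation}
It acts on functions $\phi$ with $h\phi$ bounded, and its spectrum is that of
the killed kernel divided by~$\beta$.

\subsection{Killed and trace processes}

Let $B_i\subset\Sigma$ be a closed neighbourhood of $x_i^\star$, lying within
distance $\delta$ of $x_i^\star$, which $\Pi$ maps into its interior. Let
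$B_{N+1}$ be the rest of $\Sigma$. Writing
$\tau_A^+=\inf\{n\ge1:X_n\in A\}$, we set
\begin{equation}
\label{eq:notation}
 \cM_m=\bigcup_{i\le m}B_i\;,\quad
 \tau_m=\tau^+_{\cM_m}\;,\quad
 Q_m(x,A)=\P_x\{X_{\tau_m}\in A\}\;,\quad
 q_{m,i}=\sup_{x\in B_i}Q_m(x,B_i^c)\;.
\end{equation}
Thus $Q_m$ is the kernel of the \emph{trace} of the chain on $\cM_m$. Note that
$\tau_{N+1}=1$, and that $q_{m,i}\le q_{m+1,i}$ for $i\le m$.

We write $K_A$ for the kernel killed upon leaving $A$, and $\lambda_0^A$ for its
principal eigenvalue. For $i\le m$, the \emph{quasistationary distribution}
(QSD) $\pi_{m,i}$ is the probability measure on $B_i$ such that the restriction
of $\pi_{m,i}Q_m$ to $B_i$ is proportional to $\pi_{m,i}$. Its existence is
shown in Section~\ref{ssec:counting}. The measure $\pi_{k+1,k+1}$ is the one
called $\mathring\pi_0^{B_{k+1}}$ in~\cite{BB}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
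\section{Results}
\label{sec:results}

Assumptions~\ref{ass:limit}--\ref{ass:hierarchy} are in force. In variant B, all
quantities in the following theorem refer to the conditioned kernel $\bar K$.

\subsection{Eigenvalue estimate}

\begin{theorem}[Eigenvalue estimates]
\label{thm:main}
For every small $\eta>0$ there is a $\delta_0>0$ such that, for any choice of
the $B_i$ with $\delta<\delta_0$, the following holds for some $c,\kappa>0$ and
all small $\sigma$. Outside the disc of radius $1-c/\log(\sigma^{-1})$, the
spectrum consists of $N$ simple real eigenvalues
\[
 1=\lambda_0>\lambda_1>\dots>\lambda_{N-1}>0\;.
\]
For $1\le k\le N-1$, with $\pi=\pi_{k+1,k+1}$ and
$\vartheta_k=\min\{\theta,H_k\}-\eta$, we have
\begin{align}
\label{eq:main1}
 1-\lambda_k&=
 \frac{\P_\pi\{\tau^+_{\cM_k}<\tau^+_{B_{k+1}}\}}{\E_\pi[\tau^+_{\cM_{k+1}}]}
 \bigl[1+\cO(\e^{-\vartheta_k/\sigma^2})\bigr]\;,\\
\label{eq:main2}
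 1-\lambda_0^{\cM_k^c}&=(1-\lambda_k)
 \bigl[1+\cO(\e^{-\vartheta_k/\sigma^2})\bigr]\;.
\end{align}
The denominator in~\eqref{eq:main1} is $1+\cO(\e^{-\kappa/\sigma^2})$, and
\begin{equation}
\label{eq:main3}
 \lambda_k=1-\P_\pi\{\tau^+_{\cM_k}<\tau^+_{B_{k+1}}\}
 \bigl[1+\cO(\e^{-\kappa/\sigma^2})\bigr]\;.
\end{equation}
Finally, $|\sigma^2\log(1-\lambda_k)+H_k|\le\eta$.
\end{theorem}

\subsection{Comparison with the original statement}
\label{ssec:comparison}

Theorem~3.2 of~\cite{BB} asserts the reality of the eigenvalues, the gap, and
the relations~\eqref{eq:main2} and~\eqref{eq:main3}, both with the error
exponent $H_k/2-\eta$. Appendix~\ref{app:examples} proves that three changes are
needed.
\begin{enumerate}
\item The exponent $\kappa$ in~\eqref{eq:main3} must tend to zero with $\delta$.
An exponent independent of $\delta$ is restored by the denominator
in~\eqref{eq:main1}, which has a counterpart in~\cite{BEGK}.
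\item The error must depend on $\theta$. If $\theta\ge H_k/2$, our exponent
$\vartheta_k$ is at least as good as the printed one. If $\theta<H_k/2$, it
cannot be improved in general, already for $N=2$.
\item In~\cite{BB}, the $H_m$ and condition~\eqref{eq:hierarchy} are written
with $V_N$ in place of every $V_m$. This makes no difference if $N=2$, but in
general it can give $1-\lambda_k$ the wrong exponential order. The barrier
heights drawn in~\cite[Figure~2]{BB} are in fact those given
by~\eqref{eq:recursion}.
\end{enumerate}

We have also made two hypotheses more precise. Assumption~\ref{ass:limit} is how
we read~\cite[Assumption~2.2]{BB}: the finite list contains all $\alpha$- and
$\omega$-limit sets in $\overline\cD$, and no orbit connects an unstable one to
itself or to another. In variant A we have added~\eqref{eq:compact}, which says
that cheap paths remain in the region where $V$ is computed. It serves only to
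identify the exponents, see Remark~\ref{rem:exponents}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outline of the proof}
\label{sec:outline}

The spectral part of the argument does not involve the diffusion. Let $K$ be any
Markov kernel on a measurable space $\Sigma$, partitioned into non-empty
\emph{wells} $B_1,\dots,B_N$ and a remainder $B_{N+1}$, and keep the
notation~\eqref{eq:notation}. Suppose that there are integers
$T_1\ge\dots\ge T_N=\ell$, numbers $c_0,\eps>0$ and probability measures $\nu_i$
such that, for $1\le i\le m\le N$,
\begin{align}
 \E_x[\tau_m]&\le T_m &&\text{for all $x\in\Sigma$\;,}\tag{H1}\label{H1}\\
 T_m\,q_{m+1,i}&\le\eps\;,\tag{H2}\label{H2}\\
 K_{B_i}^\ell(x,\cdot)&\ge c_0\nu_i &&\text{for all $x\in B_i$\;.}
 \tag{H3}\label{H3}
\end{align}
In words, the first $m$ wells are reached much faster than they are left, and
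the chain mixes inside each well.

\begin{proposition}
\label{prop:abstract}
If $\eps$ is small enough, the spectrum of $K$ outside a disc of radius
$1-c/\ell$ consists of $N$ simple eigenvalues
$1=\lambda_0>\dots>\lambda_{N-1}\ge1-C\eps/\ell$. For $1\le k\le N-1$ we have
$1-\lambda_k\ge c/T_k$, and both $1-\lambda_k$ and $1-\lambda_0^{\cM_k^c}$ are
of the form
\begin{equation}
\label{eq:abstract}
 \frac{\P_\pi\{X_{\tau_{k+1}}\in\cM_k\}}{\E_\pi[\tau_{k+1}]}
 \bigl[1+\cO(\eps_k\log\eps_k^{-1})\bigr]\;,
\end{equation}
where $\pi=\pi_{k+1,k+1}$ and
\[
 \eps_k=\max\bigl\{T_kq_{k+1,1},\dots,T_kq_{k+1,k},\,
 T_{k+1}q_{k+1,k+1}\bigr\}\le\eps\;.
\]
All constants, and the threshold for $\eps$, depend only on $N$ and $c_0$.
\end{proposition}

For the random Poincar\'e map, we will verify~\eqref{H3}, and the case $m=N$
of~\eqref{H1} and~\eqref{H2}, with $\ell$ of order $\log(\sigma^{-1})$. The cases
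$m<N$ then follow from large-deviation bounds by a downward induction, with
$T_m$ of exponential order $\e^{H_m/\sigma^2}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral properties of chains with separated timescales}
\label{sec:spectral}

This section proves Proposition~\ref{prop:abstract}.

\subsection{General estimates}

\begin{lemma}
\label{lem:stay}
For $i\le m\le N$, $x\in B_i$ and $n\ge0$,
\begin{align}
\label{eq:return}
 \E_x[\tau_m]&\le1+N\eps\le2\;,\\
\label{eq:stay}
 \P_x\{X_n\notin B_i\}&\le n\eps/T_m+3N\sqrt\eps\;.
\end{align}
Only the levels $m,\dots,N$ of~\eqref{H1} and~\eqref{H2} are used.
\end{lemma}

\begin{proof}
For $m\le j\le N$, the times $\tau_j$ and $\tau_{j+1}$ differ only if
$X_{\tau_{j+1}}\in B_{j+1}$. Hence
$\E_x[\tau_j-\tau_{j+1}]\le q_{j+1,i}T_j\le\eps$, and summing over $j$
gives~\eqref{eq:return}.

By~\eqref{H2}, a chain started in a well of $\cM_j$ visits the rest of
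$\cM_{j+1}$ within $w$ steps with probability at most $w\eps/T_j$. In particular
$\P_x\{X_n\in\cM_{m+1}\setminus B_i\}\le n\eps/T_m$. Now let $m<j\le N$ and
$w=\lceil T_j/\sqrt\eps\,\rceil$. The probability of avoiding $\cM_j$ during
$[(n-w)^+,n]$ is at most $T_j/w\le\sqrt\eps$. The probability of reaching
$B_{j+1}$ within $w$ steps of the first visit to $\cM_j$ in this interval is at
most $w\eps/T_j\le2\sqrt\eps$. Thus $\P_x\{X_n\in B_{j+1}\}\le3\sqrt\eps$.
\end{proof}

Write $\osc_i\phi=\sup_{B_i}\phi-\inf_{B_i}\phi$ for real $\phi$. Suppose that a
Markov kernel $R$ satisfies $R(x,\cdot)\ge c_0\nu_i$ and $R(x,B_i^c)\le\alpha$
for all $x\in B_i$. Then $R(x,\cdot)-c_0\nu_i$ is a positive measure of mass
$1-c_0$, of which at most $\alpha$ lies outside $B_i$. Therefore
\begin{equation}
\label{eq:osc}
 \osc_i(R\phi)\le(1-c_0)\osc_i\phi+4\alpha\|\phi\|\;.
\end{equation}

The next standard fact is the only perturbation theory we need.

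\begin{lemma}
\label{lem:projection}
Let $P$ be a projection of norm $1$ and rank $m$ on a complex Banach space, and
let $\|L-P\|\le1/10$. Then the spectrum of $L$ lies in the discs $\{|z|<1/3\}$
and $\{|z-1|<1/3\}$. The part in the second disc consists of $m$ eigenvalues,
counted with algebraic multiplicity.
\end{lemma}

\begin{proof}
Outside the discs, $(z-P)^{-1}=z^{-1}(1-P)+(z-1)^{-1}P$ has norm at most $9$. So
$z-P-t(L-P)$ is invertible there for $0\le t\le1$. The Riesz projection of the
second disc is continuous in $t$, and hence has constant rank.
\end{proof}

\subsection{Counting the eigenvalues}
\label{ssec:counting}

\begin{lemma}
\label{lem:power}
There is an integer $a=a(c_0)$ such that, for small $\eps$ and $1\le m\le N$,
the operator $K^n$ is within distance $1/10$ of a projection of norm $1$ and
rank $m$ whenever
\begin{equation}
\label{eq:window}
 2aT_m\le n\le T_m/(a\eps)\;.
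\end{equation}
\end{lemma}

\begin{proof}
Let $s=a\ell$. Fix a point of $B_i$, and let $\omega_i$ be the law of $X_s$
started from it, conditioned on $X_s\in B_i$. By~\eqref{H2} at level $N$, the
chain leaves $B_i$ within $\ell$ steps with probability at most $\eps$. Applying
\eqref{eq:osc} $a$ times with $R=K^\ell$, we get for $\|\phi\|\le1$
\begin{equation}
\label{eq:mixing}
 |K^s\phi-\omega_i(\phi)|\le 2(1-c_0)^a+4\eps/c_0+2a\eps=:r
 \qquad\text{on $B_i$\;.}
\end{equation}
Let $u_i(x)$ be the probability that $B_i$ is the first of the wells
$B_1,\dots,B_m$ visited from $x$, counting time $0$. Since $u_i=\delta_{ij}$ on
$B_j$, the operator $P\phi=\sum_{i\le m}u_i\,\omega_i(\phi)$ is a projection of
norm $1$ and rank $m$.

We have $K^n\phi(x)=\E_x[K^s\phi(X_{n-s})]$ and $n-s\ge aT_m$. The chain fails
to reach $\cM_m$ by time $n-s$ with probability at most $1/a$. If it does reach
it, then by~\eqref{eq:stay} it is in the same well at time $n-s$, except with
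probability $1/a+3N\sqrt\eps$. Hence $\|K^n-P\|\le r+4/a+6N\sqrt\eps$. Choose
$a$ large, and then $\eps$ small.
\end{proof}

By the last two lemmas and the spectral mapping theorem, for each $n$
in~\eqref{eq:window} the spectrum of $K$ in $\{|\lambda|^n\ge1/3\}$ consists of
exactly $m$ eigenvalues, and these satisfy $|\lambda^n-1|<1/3$. Taking $m=N$ and
$n=2a\ell$ gives eigenvalues $\lambda_0=1,\dots,\lambda_{N-1}$, ordered by
decreasing modulus, and confines the rest of the spectrum to the disc of radius
$3^{-1/(2a\ell)}$.

Taking $m<N$ shows that $|\lambda_{m-1}|>|\lambda_m|$. Each $\lambda_k$ is
therefore simple. It is real, because $\bar\lambda_k$ is an eigenvalue of the
same modulus. It is positive, because $n$ may be odd. Finally, we have
$\lambda_k^n<1/3$ for $n=2aT_k$, and $\lambda_k^n>2/3$ for
$n=\lfloor T_{k+1}/(a\eps)\rfloor$. This yields
\begin{equation}
\label{eq:apriori}
 \frac1{3aT_k}\le1-\lambda_k\le\frac{a\eps}{T_{k+1}}
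 \qquad\text{for $1\le k\le N-1$\;.}
\end{equation}

The QSDs are obtained in the same way. Let $R$ be the restriction of $Q_m$ to
$B_i$. Both $R^s$ and $K^s$ dominate $K_{B_i}^s$, which has mass at least
$1-a\eps$. By~\eqref{eq:mixing}, $R^s$ acting on measures is within $1/10$ of
the projection $\nu\mapsto\nu(B_i)\omega_i$. So $R$ has a simple, strictly
dominant eigenvalue. Its eigenmeasure is the limit of the normalised iterates of
some probability measure, and is thus a probability measure $\pi_{m,i}$. It is
the only QSD, since any QSD has eigenvalue at least $1-\eps/\ell$.

\subsection{Computation of the eigenvalues}
\label{ssec:computation}

Fix $1\le k\le N-1$, and write $\tau=\tau_{k+1}$, $T=T_{k+1}$, $Q=Q_{k+1}$ and
$\pi_i=\pi_{k+1,i}$. Let $\mu=1-\lambda_k$, and let $\phi$ be a real
eigenfunction with $\|\phi\|=1$. The quantity
\[
 \xi=\mu T+\eps_k\log\eps_k^{-1}
\]
is small by~\eqref{eq:apriori}. Stopping the martingale
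$\phi(X_n)+\mu\sum_{j<n}\phi(X_j)$ gives Dynkin's formula
\begin{equation}
\label{eq:dynkin}
 \phi(x)-Q\phi(x)=\mu\,\E_x\Bigl[\sum_{n<\tau}\phi(X_n)\Bigr]
 \qquad\text{for all $x\in\Sigma$\;.}
\end{equation}

\medskip\noindent
\emph{Step 1: $\phi$ is almost constant on each well.}
By~\eqref{eq:dynkin} we have $|\phi-Q\phi|\le\mu T\le\xi$ on $\Sigma$, so that
$\sup_{\cM_{k+1}}|\phi|\ge1-\xi$. On $\cM_{k+1}$, \eqref{eq:return} gives
$|\phi-Q\phi|\le2\mu$, and hence $|\phi-Q^\ell\phi|\le2\ell\mu$. Since
$Q^\ell\ge K_{B_i}^\ell$, we may apply~\eqref{eq:osc} to $Q^\ell$, and obtain
\begin{equation}
\label{eq:flat}
 \osc_i\phi\le4\ell(\mu+q_{k+1,i})/c_0=\cO(\xi)
 \qquad\text{for $i\le k+1$\;.}
\end{equation}

\medskip\noindent
\emph{Step 2: the right-hand side of~\eqref{eq:dynkin}.}
Let $x\in B_i$ with $i\le k+1$, and set $\phi_i=\pi_i(\phi)$. We claim that
\begin{equation}
\label{eq:sum}
 \E_x\Bigl[\sum_{n<\tau}\phi(X_n)\Bigr]
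 =\E_x[\tau\phi(X_\tau)]+\cO(\xi)=\phi_i\,\E_x[\tau]+\cO(\xi)\;.
\end{equation}
For the first equality, replace $\phi(X_n)$ by $Q\phi(X_n)$ and use the Markov
property. For the second, by~\eqref{eq:flat}, it suffices to bound
$\E_x[\tau;X_\tau\notin B_i]$. Iterating Markov's inequality gives
\begin{equation}
\label{eq:tail}
 \P_y\{\tau>2jT\}\le2^{-j}\qquad\text{for all $y\in\Sigma$ and $j\ge0$\;.}
\end{equation}
As $(\tau-2jT)^+$ counts the $n<\tau$ with $\tau-n>2jT$, its mean is at most
$2^{-j}\E_x[\tau]$. Therefore
$\E_x[\tau;X_\tau\notin B_i]\le2jTq_{k+1,i}+2^{1-j}$, which is $\cO(\xi)$ for
$j=\lceil\log_2\eps_k^{-1}\rceil$.

\medskip\noindent
\emph{Step 3: integration against the QSDs.}
Let $p_i=\P_{\pi_i}\{X_\tau\notin B_i\}$. By quasistationarity,
$\pi_iQ=(1-p_i)\pi_i+p_i\pi_i'$ for a probability measure $\pi_i'$ on
$\cM_{k+1}\setminus B_i$. Integrating~\eqref{eq:dynkin} against $\pi_i$ thus
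gives
\begin{equation}
\label{eq:key}
 p_i\bigl[\phi_i-\pi_i'(\phi)\bigr]
 =\mu\,\E_{\pi_i}[\tau]\,\bigl[\phi_i+\cO(\xi)\bigr]\;.
\end{equation}
For $i\le k$, we have $p_i\le\eps_k/T_k\le3a\eps_k\mu$ by~\eqref{eq:apriori}, so
that $\phi_i=\cO(\xi)$. By Step~1, after a possible change of sign,
\begin{equation}
\label{eq:shape}
 \phi=\cO(\xi)\ \text{on $\cM_k$}\;,\qquad
 \phi=1+\cO(\xi)\ \text{on $B_{k+1}$}\;.
\end{equation}
For $i=k+1$, \eqref{eq:key} now reads
$\mu\,\E_{\pi_{k+1}}[\tau]=p_{k+1}[1+\cO(\xi)]$. In particular
$\mu T\le2p_{k+1}T\le2\eps_k$, so that $\xi=\cO(\eps_k\log\eps_k^{-1})$. This
proves~\eqref{eq:abstract} for $1-\lambda_k$.

\medskip\noindent
\emph{Step 4: the killed chain.}
Collapse $\cM_k$ to one absorbing point $\dagger$. The new chain, with wells
$\{\dagger\},B_{k+1},\dots,B_N$, satisfies \eqref{H1}--\eqref{H3} with
$T_k,\dots,T_N$. Its kernel preserves the constants, and acts as $K_{\cM_k^c}$
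on functions vanishing at $\dagger$. Its second eigenvalue is therefore
$\lambda_0^{\cM_k^c}$. Collapsing changes neither $\pi$ nor the quotient
in~\eqref{eq:abstract}, and does not increase $\eps_k$. The result just proved,
applied to the new chain, completes the proof of
Proposition~\ref{prop:abstract}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sample path estimates}
\label{sec:paths}

We return to the random Poincar\'e map. In variant B we work with the killed
chain, and regard $B_0=\{\partial\}$ as an additional well, included in every
$\cM_m$. The path $Z$ itself is allowed to continue, with coefficients cut off
away from $\overline\cD$.

We will often use the following consequence of Gronwall's lemma and the
exponential martingale inequality. For fixed $S$, for $z$ in a compact set on
which the flow is defined up to time $S$, and for $r$ below some $r_0>0$,
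\begin{equation}
\label{eq:track}
 \P_z\Bigl\{\sup_{t\le S}|Z_t-\varphi_t(z)|\ge r\Bigr\}
 \le C\e^{-cr^2/\sigma^2}\;.
\end{equation}

\subsection{Neighbourhood of a stable orbit}

We need the Harnack inequality of Krylov and Safonov~\cite{KS}. Let $w\ge0$
solve $\partial_tw+\langle b,\nabla w\rangle+\tr(A\nabla^2w)=0$ on
$(-t_0,2t_0)\times\{|y|<2R\}$, where $b$ and $A$ are bounded and $A$ is
uniformly positive definite. Then $w(0,y)\ge c\,w(t_0,0)$ for $|y|\le R$, where
$c$ depends only on these bounds, on $t_0$ and $R$, and on the dimension.

\begin{proposition}
\label{prop:stable}
Let $\delta$ be small, and $\ell=\lceil M\log(\sigma^{-1})\rceil$ with $M$
large. There are $\kappa_0,c_0>0$, independent of $\sigma$, such that
$q_{N+1,i}\le\e^{-\kappa_0/\sigma^2}$ for $1\le i\le N$ and~\eqref{H3} holds.
\end{proposition}

\begin{proof}
By transversality, a path that follows the orbit of $x\in B_i$ within a small
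distance $r$, for two periods, has $|X_1-\Pi(x)|\le Cr$. As $\Pi(B_i)$ is a
compact subset of the interior of $B_i$, \eqref{eq:track} gives the first claim.
It also gives $\E_x[|X_1-\Pi(x)|;X_1\in B_i]\le C\sigma$.

In a suitable norm in a chart of $\Sigma$, the map $\Pi$ contracts $B_i$ towards
$x_i^\star$ by a factor $\varrho<1$. Hence
$d_n=\E_x[|X_n-x_i^\star|;X_1,\dots,X_n\in B_i]$ satisfies
$d_{n+1}\le\varrho d_n+C\sigma$, and $d_{\ell-1}\le C\sigma$. For a large
constant $R$, with probability at least $1/2$ the chain thus stays in $B_i$ up
to time $\ell-1$, and is then within $R\sigma$ of $x_i^\star$.

For $A\subset B_i$, let $u_A(z)$ be the probability that the first recorded
point of the path started at $z$ lies in $A$ (and precedes the killing). By the
strong Markov property and interior regularity, $\cL u_A=0$ in
$\cD\setminus\Sigma'$. Put $z_t=\varphi_t(x_i^\star)$, and choose $t_0>0$ such
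that $z_t\notin\Sigma'$ for $|t|\le2t_0$. Then $w(t,y)=u_A(z_t+\sigma y)$ solves
\[
 \partial_tw+\Bigl\langle\frac{f(z_t+\sigma y)-f(z_t)}{\sigma},
 \nabla w\Bigr\rangle+\frac12\tr\bigl(D(z_t+\sigma y)\nabla^2w\bigr)=0\;,
\]
with bounds on the coefficients that are uniform in $\sigma$. Harnack's
inequality gives $K(x,A)\ge c\,u_A(z_{t_0})$ for $|x-x_i^\star|\le R\sigma$.
By~\eqref{eq:track}, the measure $A\mapsto u_A(z_{t_0})$ has mass at least
$1/2$. Its normalisation is the required $\nu_i$.
\end{proof}

\subsection{Mean return time estimate}

\begin{lemma}
\label{lem:unstable}
Each unstable limit orbit $\Lambda$ has a neighbourhood whose mean exit time is
at most $C\log(\sigma^{-1})$, uniformly in the starting point.
\end{lemma}

\begin{proof}
By the centre-stable manifold theorem (see~\cite{HPS}
and~\cite[Theorem~III.7]{Sh}, applied to a local return map if $\Lambda$ is
periodic), $\Lambda$ lies in a locally invariant $C^2$ manifold $\cW$, tangent
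along $\Lambda$ to the non-expanding directions. It has positive codimension.
The function $\Delta=\dist(\cdot,\cW)^2$ is $C^2$ near $\Lambda$, because the
nearest-point projection on $\cW$ is $C^1$. Fix $S$ so large that the derivative
of $\varphi_S$ along $\Lambda$ at least doubles components normal to $\cW$. Near
$\Lambda$ we then have $\Delta\circ\varphi_S\ge2\Delta$, and
$\Delta\circ\varphi_t\le C\Delta$ for $0\le t\le S$. Since
$|\nabla\Delta|^2=4\Delta$, the function $G=\int_0^S\Delta\circ\varphi_t\,\dd t$
satisfies
\[
 \langle f,\nabla G\rangle=\Delta\circ\varphi_S-\Delta\ge cG\;,\qquad
 |\nabla G|^2\le CG\;.
\]
On $\Lambda$, its Hessian is positive semidefinite and non-zero, so that
$\tr(D\nabla^2G)\ge c$ nearby. Thus $\cL G\ge c(G+\sigma^2)$ in a fixed
neighbourhood of $\Lambda$. There, for a large constant $A$,
\[
 \cL\log(G+A\sigma^2)\ge\frac{c(G+\sigma^2)-CG/A}{G+A\sigma^2}\ge\frac c{2A}\;.
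\]
The oscillation of $\log(G+A\sigma^2)$ is $\cO(\log(\sigma^{-1}))$, so It\^o's
formula gives the claim.
\end{proof}

\begin{proposition}
\label{prop:return}
Let $z$ range over $\overline\cD$ or, in variant A, over any compact subset of
$\cD_0$. With probability at least $1/2$, the path started at $z$ records a
point of $B_1\cup\dots\cup B_N$ within time $C\log(\sigma^{-1})$, having
recorded at most $C\log(\sigma^{-1})$ points before. Consequently
$\sup_x\E_x[\tau_N]=\cO(\log(\sigma^{-1}))$.
\end{proposition}

\begin{proof}
By~\eqref{eq:track} we may assume that $z\in\overline\cD$. Fix a small $r>0$,
and an open neighbourhood $O$ of $\bigcup_i\Gamma_i$ whose forward orbits stay
within distance $r$ of $\bigcup_i\Gamma_i$. For all large $S$, every orbit
starting in $\overline\cD$ either meets $O$ by time $3S$, or is within distance
$r$ of the unstable limit orbits throughout $[S,2S]$. Indeed, otherwise a limit
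of offending points as $S\to\infty$ would lie on a complete orbit in
$\overline\cD\setminus O$ that is not a limit orbit, contradicting
Assumption~\ref{ass:limit}. Fix such an $S$, longer than three periods of each
$\Gamma_i$ and with $\varphi_S(\overline\cD)\subset\cD$.

Let $t_*=M\log(\sigma^{-1})$, and let $r'>0$ be smaller than $r$,
$\dist(\varphi_S(\overline\cD),\partial\cD)$ and $\dist(\Sigma,\Sigma')/3$.
Consider the event that, for each $n\le t_*/S$, the path follows the orbit of
$Z_{nS}$ within distance $r'$ during $[nS,(n+4)S]$. These conditions keep the
successive $Z_{nS}$ in $\overline\cD$, so by~\eqref{eq:track} the event has
probability $1-o(1)$. On it, each passage between $\Sigma$ and $\Sigma'$ takes a
time bounded below, which bounds the number of recorded points.

If one of the orbits being followed meets $O$ by time $3S$, the path makes two
full turns within distance $2r$ of some $\Gamma_i$. For small $r$, it then
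records a point of $B_i$. Otherwise, the path stays within distance $2r$ of an
unstable limit orbit during $[S,t_*]$. By Lemma~\ref{lem:unstable}, this has
probability at most $1/4$ for large $M$.
\end{proof}

From now on, $\ell=\lceil M\log(\sigma^{-1})\rceil$ with $M$ so large that
Proposition~\ref{prop:stable} applies and $\sup_x\E_x[\tau_N]\le\ell$.

\subsection{Large-deviation bounds}

We write $A\preceq B$ if, for each $\eta>0$, we have $A\le B\e^{\eta/\sigma^2}$
uniformly in the starting point, once $\delta$ and then $\sigma$ are small
enough. For instance, $\ell\preceq1$.

We use the large-deviation principle~\cite[Chapter~5, Theorem~3.2]{FW}, on a
fixed time interval and localised to a compact subset of $\cG$. The action is
lower semicontinuous, with compact level sets. A path $\gamma$ is followed within
any fixed distance with probability at least $\e^{-(I(\gamma)+o(1))/\sigma^2}$,
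uniformly over paths of bounded action. A closed set of paths on which $I\ge b$
has probability at most $\e^{-(b-o(1))/\sigma^2}$, uniformly in the starting
point.

\begin{lemma}
\label{lem:ld}
For distinct $1\le i,j\le N$ and $x\in B_i$,
\[
 \P_x\{\tau^+_{B_j}\le\ell\}\succeq\e^{-V_N(i,j)/\sigma^2}\;,\qquad
 Q_N(x,B_j)\preceq\e^{-V_N(i,j)/\sigma^2}\;,\qquad
 Q_N(x,\{\partial\})\preceq\e^{-\bar V/\sigma^2}\;.
\]
\end{lemma}

\begin{proof}
Join $x$ to $x_i^\star$ by a segment, at cost $\cO(\delta)$. Continue with an
almost optimal path to $x_j^\star$, and with three turns on $\Gamma_j$. Any path
close enough to this one records a point of $B_j$ after a bounded number of
steps. This proves the first bound.

The function $v=V(x_i^\star,\cdot)$ is continuous on $\cG$ and constant on each
limit orbit, and its increase along a path is at most the action. Let
$[a,b]\subset(0,\bar V)$ avoid the values of $v$ on the limit orbits. The band
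$\{a\le v\le b\}$ is compact by~\eqref{eq:compact}, and contains no forward
orbit. So there is a time by which all orbits have left it, and staying in it
for that long has an action bounded away from zero. Staying for a suitable
multiple $S$ of this time costs at least $b-a$.

Consider the paths on $[0,S+1]$ which, before leaving $\{v\le b\}$, either cross
the band from level $a$ to level $b$, or remain in it during an interval of
length $S$. They form a closed set on which $I\ge b-a$. If $Z$ goes from
$\{v\le a\}$ to level $b$, then its shift by the integer part of the last
preceding time at level $a$ belongs to this set. A union bound over integer
times gives
\begin{equation}
\label{eq:band}
 \sup_{v(z)\le a}\P_z\{v(Z_t)=b\text{ for some }t\le\sigma^{-3}\}
 \le\e^{-(b-a-o(1))/\sigma^2}\;.
\end{equation}

Given $0<\bar b\le\bar V$ and $\eta>0$, choose finitely many disjoint intervals
of this kind in $(0,\bar b)$, of total length at least $\bar b-\eta$. Let $b^*$
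be their largest endpoint. For small $\delta$, all of them lie above $v(B_i)$.
By~\eqref{eq:band} and the strong Markov property, the path started at $x$
reaches level $b^*$ by time $\sigma^{-3}$ with probability at most
$\e^{-(\bar b-2\eta)/\sigma^2}$. By Proposition~\ref{prop:return}, the
probability that by then it has neither reached this level nor recorded a point
of $\cM_N$ is at most $\exp(-c\sigma^{-3}/\log(\sigma^{-1}))$, which is
negligible.

Taking $\bar b=V_N(i,j)$ gives the second bound, since $v>b^*$ on $B_j$ for
small $\delta$. Taking $\bar b=\bar V$ gives the third, since level $b^*$ is
reached before the killing.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Last steps of the proof}
\label{sec:last}

\subsection{Separation of timescales}

Let $T_m=\max\{\ell,\lceil\sup_x\E_x[\tau_m]\rceil\}$, so that
$T_1\ge\dots\ge T_N=\ell$. Let $L_m(i,j)$ be the infimum over starting points in
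$B_i$ of the probability that the trace on $\cM_m$ visits $B_j$ within
$2^{N-m}\ell$ steps.

\begin{lemma}
\label{lem:levels}
For $1\le m\le N$ we have $T_m\preceq\e^{H_m/\sigma^2}$ and, for distinct
$1\le i,j\le m$ and $x\in B_i$,
\begin{equation}
\label{eq:levels}
 Q_m(x,B_j\cup\{\partial\})\preceq\e^{-V_m(i,j)/\sigma^2}\preceq L_m(i,j)\;.
\end{equation}
Moreover, $T_mq_{m+1,i}\preceq\e^{-\theta/\sigma^2}$ for $i\le m<N$.
\end{lemma}

\begin{proof}
The case $m=N$ is Lemma~\ref{lem:ld}. Assume the result at all levels above $m$.
Together with Proposition~\ref{prop:stable}, it gives~\eqref{H1} and~\eqref{H2}
at those levels, with an exponentially small $\eps$. By~\eqref{eq:return}, each
step of the trace on $\cM_{m+1}$ thus lasts at most $2$ on average. By the lower
bound in~\eqref{eq:levels}, this trace leaves $B_{m+1}$ after a mean number of
steps $\preceq\e^{H_m/\sigma^2}$. Hence
$T_m\preceq T_{m+1}+\e^{H_m/\sigma^2}\preceq\e^{H_m/\sigma^2}$. The bound on
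$T_mq_{m+1,i}$ now follows from~\eqref{eq:hierarchy}.

The mean number of visits to $B_{m+1}$ before $\tau_m$ is at most $T_m$. So for
$A=B_j\cup\{\partial\}$,
\[
 Q_m(x,A)\le Q_{m+1}(x,A)
 +Q_{m+1}(x,B_{m+1})\,T_m\sup_{y\in B_{m+1}}Q_{m+1}(y,A)\;.
\]
By~\eqref{eq:recursion}, this is the upper bound in~\eqref{eq:levels}.

For the lower bound, let $n=2^{N-m-1}\ell$ and
$q=q_{m+1,m+1}\preceq\e^{-H_m/\sigma^2}$. Start in $B_{m+1}$, and consider for
$s=0,1,\dots$ the event that the trace on $\cM_{m+1}$ stays in $B_{m+1}$ for
$sn$ steps and visits $B_j$ during the next $n$. These events are disjoint, and
have probability at least $(1-q)^{sn}L_{m+1}(m+1,j)$. On each of them, $B_j$ is
reached within $n$ visits to $\cM_m$. Summing over $s$, we obtain
\[
 L_m(i,j)\ge\max\Bigl\{L_{m+1}(i,j),\;
 \frac{L_{m+1}(i,m+1)\,L_{m+1}(m+1,j)}{nq}\Bigr\}
 \succeq\e^{-V_m(i,j)/\sigma^2}\;. \qedhere
\]
\end{proof}

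\subsection{Proof of Theorem~\ref{thm:main} in variant A}

We have verified \eqref{H1}--\eqref{H3}, with $c_0$ independent of $\sigma$ and
$\eps$ exponentially small. Lemma~\ref{lem:levels} also gives
$q_{k+1,k+1}\preceq\e^{-H_k/\sigma^2}$. Since $H_k-H_{k+1}$ is at least $\theta$
for $k<N-1$, and equals $H_k$ for $k=N-1$, we have
\[
 \eps_k\preceq\e^{-\min\{\theta,H_k\}/\sigma^2}\;.
\]
Proposition~\ref{prop:abstract} thus yields the description of the spectrum,
\eqref{eq:main1} and~\eqref{eq:main2}. The bound on the denominator, and hence
\eqref{eq:main3}, follows from~\eqref{eq:return}. The last claim follows from
$c/T_k\le1-\lambda_k\le2q_{k+1,k+1}$. \qed

\begin{remark}
\label{rem:exponents}
This argument uses large deviations only to bound $q_{m+1,i}$ from above, and
the probability of escaping from $B_{m+1}$ from below. If the committors satisfy
the bounds stated in~\cite[Proposition~3.1]{BB}, uniformly on each $B_i$, then
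both are available directly, with the exponents of~\cite{BB}. In that case the
conclusion holds under the hierarchy assumption as printed there, and
without~\eqref{eq:compact}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main} in variant B}

We apply Proposition~\ref{prop:abstract} to the killed chain, with the $N+1$
wells $B_0,\dots,B_N$. The conditions on the absorbing well $B_0$ are trivial,
apart from $T_0<\infty$. This holds because, by ellipticity, the path can leave
$\cD$ along a straight line, with a probability bounded below for fixed
$\sigma$. As in variant A, we obtain the conclusions of the theorem for the
killed kernel, whose leading eigenvalue is $\beta$ instead of $1$. It remains to
pass to $\bar K$.

Fix $k$ and let $\zeta=\e^{-\vartheta_k/\sigma^2}$. By~\eqref{eq:abstract}, we
have $1-\beta\le2q_{1,1}\le2q_{2,1}$, so that $(1-\beta)T_1=\cO(\zeta)$. The two
quantities compared in~\eqref{eq:main2} are at least $c/T_1$. Dividing the
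eigenvalues by $\beta$ therefore changes these quantities by a factor
$1+\cO(\zeta)$, and preserves the gap. Only the formulas involving $\pi$ are
left to prove.

Let $\psi$ be the principal eigenfunction of the chain killed on $\cM_k$,
extended by zero, and normalise $\|\psi\|=\|h\|=1$. By~\eqref{eq:shape}, we have
$\psi=1+\cO(\zeta)$ on $B_{k+1}$ and $h=1+\cO(\zeta)$ on $B_1$. By
Lemma~\ref{lem:ld}, a chain started in $B_{k+1}$ is killed before reaching $B_1$
with probability
$\preceq T_1\e^{-\bar V/\sigma^2}\preceq\e^{-\theta/\sigma^2}$, because
$\bar V\ge V_2(1,2)\ge H_1+\theta$. As $h(X_n)$ is a supermartingale, it follows
that $h=1+\cO(\zeta)$ on $B_{k+1}$ as well.

Let $\tau=\tau_{k+1}$, $x\in B_{k+1}$ and $\phi\in\{h,\psi\}$, and let bars refer
to $\bar K$. By~\eqref{eq:doob},
\begin{equation}
\label{eq:barsum}
 \bar\E_x\Bigl[\sum_{n<\tau}\frac{\phi}{h}(X_n)\Bigr]
 =\frac1{h(x)}\E_x\Bigl[\sum_{n<\tau}\beta^{-n}\phi(X_n)\Bigr]
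 =\E_x[\tau]+\cO(\zeta)\;.
\end{equation}
Without the factors $\beta^{-n}$, the last equality is proved as
in~\eqref{eq:sum}. These factors contribute at most
\[
 \E_x\Bigl[\sum_{n<\tau}(\beta^{-(\tau-n)}-1)\Bigr]
 \le2\sup_y\E_y[\beta^{-\tau}-1]=\cO\bigl((1-\beta)T_{k+1}\bigr)=\cO(\zeta)\;,
\]
by~\eqref{eq:tail}. Taking $\phi=h$ gives
$\bar\E_x[\tau]=\E_x[\tau]+\cO(\zeta)$, which is exponentially close to $1$.

The restriction of $\bar Q_{k+1}$ to $B_{k+1}$ is conjugate to the restriction
of $\E_x[\beta^{-\tau};X_\tau\in\cdot\,]$. This kernel is within
$\cO(1-\beta)=\cO(\zeta/\ell)$ of $Q_{k+1}$, so the QSD $\bar\pi$ exists as in
Section~\ref{ssec:counting}. Off $\cM_k$, the function $\bar\psi=\psi/h$
satisfies $\bar K\bar\psi=\bar\lambda_0^{\cM_k^c}\bar\psi$. Dynkin's formula
applies to it, since $\beta^{-n}\P_x\{\tau>n\}\to0$. Integrating against
$\bar\pi$, and using $\bar\psi=0$ on $\cM_k$, we get
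\[
 \bar\P_{\bar\pi}\{X_\tau\in\cM_k\}\,\bar\pi(\bar\psi)
 =\bigl(1-\bar\lambda_0^{\cM_k^c}\bigr)\,
 \bar\E_{\bar\pi}\Bigl[\sum_{n<\tau}\bar\psi(X_n)\Bigr]\;.
\]
Here $\bar\pi(\bar\psi)=1+\cO(\zeta)$, and the last expectation is
$\bar\E_{\bar\pi}[\tau]+\cO(\zeta)$ by~\eqref{eq:barsum}. Together
with~\eqref{eq:main2}, this proves~\eqref{eq:main1} and~\eqref{eq:main3} for
$\bar K$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Necessity of the amendments}
\label{app:examples}

This appendix is not used in the proof. We work in variant A. Examples are
provided by the planar system $\dot r=-U'(r)$ with angular velocity $1$, and $g$
the identity matrix. Here $\cG=\cD_0=\R^2\setminus\{0\}$, and $U$ has
non-degenerate critical points and equals $r^{-2}$ near $0$ and $r^2$ near
infinity. We take for $\cD$ a large annulus, for $\Sigma$ and $\Sigma'$ opposite
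radial segments, and $F=U-\min U$. The stable orbits correspond to the minima of
$U$. The quasipotential from one to another is twice the total ascent of $U$
between them, so the costs between neighbours can be prescribed freely.

\subsection{The exponent $\kappa$ depends on $\delta$}

From any $x\in B_{k+1}$, a path of action $\cO(\delta)$ returns to $\Sigma$
after one turn at distance $2\delta$ from $x^\star_{k+1}$. Hence
$\E_x[\tau_{k+1}]-1\ge\P_x\{X_1\notin\cM_{k+1}\}\ge\e^{-C\delta/\sigma^2}$. For
small $\delta$, \eqref{eq:main1} gives
\[
 \frac{\P_\pi\{\tau^+_{\cM_k}<\tau^+_{B_{k+1}}\}}{1-\lambda_k}
 \ge1+\frac12\e^{-C\delta/\sigma^2}\;.
\]
So for every system satisfying our assumptions, \eqref{eq:main3} requires
$\kappa\le C\delta$.

\subsection{The error depends on $\theta$}

Let $N=2$ and $0<\theta=V_2(1,2)-V_2(2,1)<H_1/2$. Let $\mu=1-\lambda_1$, let
$\phi$ be as in~\eqref{eq:shape}, and let $\pi_0$ be the invariant distribution.
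Its restriction to $\cM_2$ is invariant under $Q_2$, and has mass at least $1/2$
by Kac's formula and~\eqref{eq:return}. The stationary fluxes between $B_1$ and
$B_2$ are equal, so Lemma~\ref{lem:ld} gives
$\pi_0(B_1)\e^{-V_2(1,2)/\sigma^2}\preceq\pi_0(B_2)\e^{-V_2(2,1)/\sigma^2}$.
Thus $\pi_0(B_2)\succeq\e^{-\theta/\sigma^2}$.

Let $b=\inf_{B_1}\phi$. We have $\phi\ge b+1/2$ on $B_2$, and
$\phi\ge b-\mu\ell$ on $\Sigma$ by~\eqref{eq:dynkin}. Hence
$0=\pi_0(\phi)\ge b-\mu\ell+\pi_0(B_2)/2$. Both $\mu\ell$ and $\osc_1\phi$ are
$\preceq\e^{-H_1/\sigma^2}$, by Theorem~\ref{thm:main} and~\eqref{eq:flat}. It
follows that $-\phi\succeq\e^{-\theta/\sigma^2}$ on $B_1$.

Let $\mu'=1-\lambda_0^{B_1^c}$, and let $\alpha$ be the QSD of the chain killed
on $B_1$. Then $\alpha K=(1-\mu')\alpha+\mu'\nu$ for a probability measure $\nu$
on $B_1$. Applied to $\phi$, this gives $(\mu'-\mu)\alpha(\phi)=\mu'\nu(\phi)$,
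and therefore
\[
 |1-\mu/\mu'|\ge|\nu(\phi)|\succeq\e^{-\theta/\sigma^2}\;.
\]
So the exponent $\theta$ in~\eqref{eq:main2} is sharp, and cannot be replaced by
$H_1/2$.

\subsection{The hierarchy cannot be defined by the quasipotential alone}

Take four minima, labelled $3,1,4,2$ in order of increasing radius, with costs
\begin{gather*}
 V_4(3,1)=10\;,\qquad V_4(1,3)=V_4(1,4)=20\;,\\
 V_4(4,1)=4\;,\qquad V_4(4,2)=5\;,\qquad V_4(2,4)=8\;.
\end{gather*}
The other costs follow by addition; for instance $V_4(2,1)=12$ and
$V_4(1,2)=25$. The hierarchy assumption of~\cite{BB} holds with $\theta=2$, as
it reduces to $4\le8-\theta$, $10\le12-\theta$ and $12\le25-\theta$. The printed
theorem would give $1-\lambda_2\le2q_{4,3}$, which is
$\preceq\e^{-10/\sigma^2}$ by Lemma~\ref{lem:ld}.

However, $V_3(2,1)=8+4-4=8$. Assumption~\ref{ass:hierarchy} holds once the labels
$2$ and $3$ are exchanged, with $(H_1,H_2,H_3)=(10,8,4)$. Theorem~\ref{thm:main}
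then gives $1-\lambda_2\succeq\e^{-8/\sigma^2}$, which contradicts the printed
statement. The discrepancy comes from~\cite[Proposition~3.1]{BB}, which does not
account for the time a path can wait near an intermediate stable orbit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
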